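\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Fun}{\mathbb{R}\underline{Hom}}
\newcommand{\Geom}{\mathbb{R}\underline{Hom}^{geom}}
\DeclareMathOperator*{\colim}{Colim}
\newenvironment{pf}{\par\noindent\textit{Proof:} }{\hfill $\Box$\par\medskip}

\begin{document}

\title{\textbf{Associated stacks in one step and the classification
of $t$-complete Segal topoi}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of To\"en and Vezzosi puts the topologies on a small Segal category
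in bijection with the $t$-complete left exact localizations of its category of
pre-stacks. We give a short proof starting from the definitions. The
associated stack is defined by a single filtered colimit, which we show
directly to be idempotent, and the converse rests on one induction on the
truncation level. The argument needs no local model structure, homotopy
sheaves, transfinite iteration or existence theorem for localizations.

As an application we also prove their theorem reconstructing a $CW$ complex,
up to homotopy, from its Segal topos of locally constant stacks.
\end{abstract}

\medskip

\textsf{MSC-class:} $18$F$10$; $18$N$60$; $55$U$40$.

\tableofcontents

\section{Introduction}

In \cite{tv}, B. To\"en and G. Vezzosi extended to Segal categories the
classical correspondence between Grothendieck topologies and left exact
localizations of presheaf categories. The statement involves only elementary
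notions, but its known proofs pass through a good part of local homotopy theory
or of higher topos theory. The aim of this note is to prove it with the Yoneda
lemma, filtered colimits and basic properties of spaces. \\

\textbf{Topologies and $t$-complete localizations.} A topology $\tau$ on a
small Segal category $T$ determines a class $W$ of \textit{local equivalences}
in the category $\hat{T}$ of pre-stacks. The $W$-local objects form the
category of \textit{stacks} $T^{\sim,\tau}$. The theorem
\cite[Thm. 3.3.8]{tv} says that $T^{\sim,\tau}$ is a left exact localization of
$\hat{T}$, that it is \textit{$t$-complete} (truncated objects detect
equivalences), and that every $t$-complete left exact localization arises from
exactly one $\tau$. We prove all three assertions (Theorem \ref{main}). As in
\cite{tv}, the category $T$ is arbitrary and localizations are not assumed to
be accessible. \\

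\textbf{The associated stack.} Local equivalences are defined by lifting
conditions. It is therefore easy to see how they behave under finite limits,
and much harder to see how they behave under pushouts. We use only the easy
properties. For a pre-stack $F$ we put
$$aF(x):=\colim_{(U\to h_{x})\in W}\Map(U,F).$$
The colimit is filtered, so $a$ is left exact, and a few lines show that $a$
inverts $W$ and that $F\to aF$ lies in $W$. A formal argument then shows that
$a$ is idempotent, so that $aF$ is already a stack (Proposition \ref{pa} and
Corollary \ref{ca}). No descent condition has to be checked. \\

\textbf{Truncated objects.} For the converse one needs to know that a truncated
pre-stack $Z$ which is local for covering sieves is a stack. Up to covering
monomorphisms and colimits, every local equivalence has a section. This lets us
lower by one any common bound for the truncation levels of the maps $\Map(f,Z)$
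with $f\in W$, until they are all equivalences (Lemma \ref{ltrunc}). \\

\textbf{An application: locally constant stacks.} The other principal result of
\cite{tv} is a Galois interpretation of homotopy theory
\cite[Thm. 5.2.1]{tv}. It identifies the maps between two $CW$ complexes with
the geometric morphisms between their topoi of locally constant stacks. We
deduce it in the last section (Theorem \ref{gal}), which is not needed for
Theorem \ref{main}. \\

\noindent\textbf{Related works.} In \cite{tv} the classification is referred,
through a strictification theorem, to \cite[Thm. 3.8.3]{hag}, which rests on
the local model structure and its description by hypercovers. A second route
is that of J. Lurie \cite[\S 6.2.2, 6.5.1, 6.5.2]{htt} (see also
\cite[\S 10, 11]{re}). One constructs sheaves by a transfinite iteration,
develops connectivity and homotopy sheaves in the resulting topos, and
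localizes a second time. M. Anel, G. Biedermann, E. Finster and A. Joyal
\cite{abfj} extend the bijection to localizations of any $\infty$-topos, using
their theory of acyclic classes and congruences. All these routes obtain the
associated stack from a general existence theorem, and have to control local
equivalences under pushouts. These are the two steps removed here.

Most of our ingredients have precedents. The description of $W$ by liftings or
by diagonals is that of \cite{di2,tv,abfj}. The formula for $aF$ is a form of
Verdier's hypercovering theorem, for which see \cite{dhi,ja} and especially
Z. L. Low \cite[\S 6]{lo}; it is used as a formula for the associated stack in
\cite{gm}. In those works it computes a localization already known to exist.
Lemma \ref{lplus} is the calculus of fractions of \cite{gz}, whose higher
versions are in \cite{nu} and \cite[\S 7.2]{ci}. Lemma \ref{lsmall} is a
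cellular variant of the refinement of hypercovers in \cite{dhi}. M. Anel and
C. Leena Subramaniam \cite{as} construct left exact localizations from general
plus constructions, which they iterate transfinitely. The statement of Lemma
\ref{ltrunc} is known (compare \cite[Lemma 6.5.2.9]{htt}). Proposition
\ref{ploc} goes back to \cite{to}; see also \cite[Appendix A]{ha} and
\cite{hpt}, from which we borrow the functor $\Gamma$ and the test on
contractible open sets. Lemma \ref{lgeom} is a standard case of the results of
\cite[\S 6.3.5]{htt}. What we believe to be new is the use of the formula to
prove that the localization exists, together with the induction proving Lemma
\ref{ltrunc}. \\

\noindent\textbf{Notations and conventions.} We fix universes
$\mathbb{U}\in\mathbb{V}$ with $\mathbb{N}\in\mathbb{U}$, and \textit{small}
means essentially $\mathbb{U}$-small. \textit{Category} means Segal category,
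and limits, colimits and commutative diagrams are taken in the homotopy
coherent sense. Segal categories and quasi-categories have equivalent homotopy
theories \cite{jt} and our arguments do not depend on the model, so we quote
\cite{htt} for general category theory.

We write $\Map$ for mapping spaces, $[-,-]$ for $\pi_{0}\Map$, and $\Fun$ for
categories of functors. The categories of small and of $\mathbb{V}$-small
spaces are $\Top$ and $\Top_{\mathbb{V}}$. A functor \textit{inverts} a
morphism if it sends it to an equivalence. A map of spaces is $k$-truncated if
its fibers are, so the $(-2)$-truncated maps are the equivalences.

\section{Pre-stacks and local equivalences}

\subsection{Pre-stacks}

Let $T$ be a small category, $\hat{T}:=\Fun(T^{op},\Top)$ its category of
pre-stacks, and $x\mapsto h_{x}$ the Yoneda embedding. Limits and colimits in
$\hat{T}$ are computed objectwise. We will use the following standard facts,
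none of which involves a topology.

\begin{itemize}
\item[(A)] A pre-stack $G$ is the colimit of the $h_{x}$ over it. Colimits of
spaces commute with base change, so every morphism $F\to G$ is the colimit of
its base changes $F\times_{G}h_{x}\to h_{x}$
(\cite[5.1.5.3, 6.1.3.14]{htt}).

\item[(B)] Filtered colimits of spaces commute with finite limits and with
$\pi_{0}$. Right adjoint functors are cofinal. A full subcategory of a filtered
category is cofinal if every object maps to one of its objects
(\cite[5.3.3.3, 4.1.3.1]{htt}).

\item[(C)] Let $a$ be an endofunctor of a category and $\eta:\mathrm{Id}\to a$
a natural transformation. If $a\eta_{F}$ and $\eta_{aF}$ are equivalences for
all $F$, then $a$ is left adjoint to the inclusion of its essential image, with
unit $\eta$ (\cite[5.2.7.4]{htt}).
\end{itemize}

The \textit{image} $\im(f)\subset G$ of a morphism $f:F\to G$ consists,
objectwise, of the connected components met by $f$. The \textit{diagonal} of
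$f$ is $\delta f:F\to F\times_{G}F$. Its iterates, starting with
$\delta^{0}f=f$, are the morphisms
$$\delta^{n}f:F\longrightarrow
F^{\partial\Delta^{n}}\times_{G^{\partial\Delta^{n}}}G.$$
By Whitehead's theorem, a map of spaces is an equivalence if and only if all
its iterated diagonals are surjective on $\pi_{0}$.

A \textit{lifting problem} for $f$ at $x\in T$ is a connected component of the
target of $\delta^{n}f(x)$, for some $n\geq 0$. Equivalently, it is a homotopy
class of commutative squares from
$\partial\Delta^{n}\times h_{x}\to\Delta^{n}\times h_{x}$ to $f$. It is
\textit{solvable} if it lies in the image of $\delta^{n}f$, that is, if the
square has a diagonal filler.

\begin{df}
\begin{enumerate}
\item A \emph{left exact localization} of $\hat{T}$ is a full subcategory,
closed under equivalences, whose inclusion has a left adjoint preserving finite
limits. A \emph{Segal topos} is a category equivalent to such a localization,
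for some small $T$.
\item An object $Z$ of a category $A$ is \emph{truncated} if, for some $n$, all
the spaces $\Map(F,Z)$ are $n$-truncated. The category $A$ is
\emph{$t$-complete} if every morphism $u$ for which $[u,Z]$ is bijective for
all truncated $Z$ is an equivalence.
\end{enumerate}
\end{df}

Let $A\subset\hat{T}$ be a left exact localization with left adjoint $\ell$.
For $Z\in A$ we have $Z(x)\simeq\Map(\ell h_{x},Z)$. With (A), this shows that
$Z$ is $n$-truncated in $A$ if and only if its values $Z(x)$ are $n$-truncated.

\subsection{Topologies and stacks}

A \textit{topology} $\tau$ on $T$ is a Grothendieck topology on $\Ho(T)$. We
identify the sieves on $x$ with the subobjects of $h_{x}$.

\begin{df}\label{dstack}
\begin{enumerate}
\item A morphism $f:F\to G$ in $\hat{T}$ is a \emph{cover} if
$\im(f)\times_{G}h_{x}$ is a covering sieve for every $h_{x}\to G$.
\item It is a \emph{local equivalence} if $\delta^{n}f$ is a cover for all
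$n\geq 0$. The class of local equivalences is denoted by $W$.
\item A pre-stack $Z$ is a \emph{stack} if $[f,Z]$ is bijective for all
$f\in W$. The full subcategory of stacks is denoted by $T^{\sim,\tau}$.
\end{enumerate}
\end{df}

Thus $f\in W$ when each lifting problem for $f$ becomes solvable on the members
of a covering sieve. A morphism is a cover exactly when its $\pi_{0}$ induces
an epimorphism of sheaves, so this is \cite[Def. 3.3.2]{tv}.\footnote{The
source of the morphism displayed there is misprinted, and should be read as
$F^{\mathbb{R}\Delta^{n}}\simeq F$.}

\begin{lem}\label{lW}
The class $W$ contains the equivalences and is stable under diagonals, base
change and composition. If $g$ and $gf$ are in $W$, so is $f$. A monomorphism
is in $W$ if and only if it is a cover.
\end{lem}

\begin{pf}
By the axioms of a topology, covers include the equivalences and are stable
under base change and composition. Stability of $W$ under $\delta$ holds by
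definition. Stability under base change holds because the diagonal of a base
change of $f$ is a base change of $\delta f$.

Let $f:F\to G$ and $g:G\to E$. The morphism $\delta(gf)$ is the composite of
$\delta f$ and a base change of $\delta g$. If $f,g\in W$, it follows by
induction that each $\delta^{n}(gf)$ is a composite of two morphisms of $W$,
hence a cover. If $g,gf\in W$, write $f$ as $F\to F\times_{E}G\to G$, a base
change of $\delta g$ followed by a base change of $gf$. Finally, the diagonal
of a monomorphism is an equivalence.
\end{pf}

\section{The associated stack}

In this section $\tau$ is a fixed topology on $T$.

\subsection{The plus construction}

For $G\in\hat{T}$, let $W_{G}$ be the full subcategory of $\hat{T}/G$ formed by
the local equivalences $U\to G$. By Lemma \ref{lW}, all its morphisms are in
$W$, and it has a final object and fiber products. In particular $W_{G}^{op}$
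is filtered. For a functor $H:\hat{T}^{op}\to\Top_{\mathbb{V}}$ we put
$$H^{+}(G):=\colim_{U\in W_{G}^{op}}H(U).$$
A morphism $G'\to G$ acts through the maps $H(U)\to H(U\times_{G}G')$, and the
term $U=G$ gives a morphism $\eta_{H}:H\to H^{+}$.

These data are coherently natural in $G$ and $H$. Indeed, regard $W$ as a full
subcategory of the category of arrows of $\hat{T}$, with source and target
functors $s,t:W\to\hat{T}$. Then $t$ is a cartesian fibration with fibers
$W_{G}$, so $H^{+}$ is the left Kan extension of $H\circ s^{op}$ along
$t^{op}$. The morphism $\eta_{H}$ is the unit of this extension, restricted to
the identity arrows.

\begin{lem}\label{lplus}
The morphism $\eta_{H^{+}}:H^{+}\to H^{++}$ is an equivalence.
\end{lem}

\begin{pf}
It is enough to show that $H^{+}$ inverts $W$, since $H^{++}(G)$ is then the
colimit of a filtered diagram of equivalences. Let $w:G'\to G$ be in $W$.
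Composition with $w$ is a functor $W_{G'}\to W_{G}$, left adjoint to base
change. Its opposite is cofinal, so it induces an equivalence
$c:H^{+}(G')\to H^{+}(G)$. The composite $c\circ H^{+}(w)$ is induced by the
projections $U\times_{G}G'\to U$. These are morphisms of the indexing category
$W_{G}$, natural in $U$, so they induce the identity of the colimit. Hence
$H^{+}(w)$ is an equivalence.
\end{pf}

For $F\in\hat{T}$ we write $\underline{F}:=\Map(-,F)$, and we define
$\eta_{F}:F\to aF$ as the restriction of $\underline{F}\to\underline{F}^{+}$ to
$T$. Thus
\begin{equation}\label{ea}
aF(x)=\colim_{U\in W_{h_{x}}^{op}}\Map(U,F).
\end{equation}
By (B) and the next lemma this space is small, so $a$ is an endofunctor of
$\hat{T}$.

\begin{lem}\label{lsmall}
There is a small set of objects of $W_{G}$ such that every object of $W_{G}$
receives a morphism from one of them.
\end{lem}

\begin{pf}
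Consider the sequences $\emptyset=V_{0}\to V_{1}\to\cdots$ over $G$ in which
$V_{k+1}$ is obtained by choosing a set $A_{k}$ of lifting problems for
$V_{k}\to G$, and attaching to $V_{k}$ the corresponding cell
$\Delta^{n}\times h_{x}$ for each of them. There is a small set of choices at
each step, and hence a small set of such sequences up to equivalence.

Given $U\in W_{G}$, we build such a sequence together with compatible
morphisms $V_{k}\to U$ over $G$. We take for $A_{k}$ the problems which become
solvable for $U\to G$, and use solutions to extend $V_{k}\to U$ to $V_{k+1}$.
Then $V:=\colim V_{k}$ maps to $U$, and it remains to see that $V\in W_{G}$. By
(B), a lifting problem for $V\to G$ comes from some $V_{k}$. Its restrictions
to the members of a covering sieve are solvable in $U$. They therefore belong
to $A_{k}$, and are solvable in $V_{k+1}$.
\end{pf}

\subsection{Idempotence}

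\begin{prop}\label{pa}
\begin{enumerate}
\item The functor $a$ preserves finite limits.
\item The functor $a$ inverts $W$.
\item For every $F$, the morphism $\eta_{F}:F\to aF$ is in $W$.
\item For every $F$, both $a\eta_{F}$ and $\eta_{aF}$ are equivalences.
\end{enumerate}
\end{prop}

\begin{pf}
$(1)$ The colimit (\ref{ea}) is filtered. \\

$(2)$ Let $f:F\to G$ be in $W$. An element of $\pi_{0}(aG(x))$ is represented
by a morphism $U\to G$ with $U\in W_{h_{x}}$. Then $U\times_{G}F$ is in
$W_{h_{x}}$, and its projection to $F$ represents a preimage. So $af$ is
objectwise surjective on $\pi_{0}$. The same holds for
$\delta^{n}(af)\simeq a(\delta^{n}f)$, because $\delta^{n}f\in W$. By
Whitehead's theorem, $af$ is an equivalence. \\

$(3)$ The map $\eta_{F}(x)$ is the filtered colimit of the restriction maps
$r_{U}:F(x)\to\Map(U,F)$. By (B), a lifting problem for $\eta_{F}$ at $x$ comes
from one for some $r_{U}$. Let $y\to x$ belong to the covering sieve
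$\im(U\to h_{x})$. The restriction of the problem to $y$ comes from the term of
index $U\times_{h_{x}}h_{y}$. A lift $h_{y}\to U$ gives a morphism
$h_{y}\to U\times_{h_{x}}h_{y}$ in $W_{h_{y}}$, so the restricted problem also
comes from the term of index $h_{y}$. As $r_{h_{y}}$ is the identity of $F(y)$,
it is solvable. \\

$(4)$ By $(2)$ and $(3)$, $a\eta_{F}$ is an equivalence. Put
$H:=\underline{F}^{+}$, so that $H|_{T}=aF$. By (A), $\underline{aF}$ is the
right Kan extension of its restriction to $T$. Morphisms into $\underline{aF}$
are therefore the same as morphisms between the restrictions to $T$. This gives
$\theta:H\to\underline{aF}$ which is the identity on $T$, and for which
$\theta\circ\eta_{\underline{F}}\simeq\Map(-,\eta_{F})$. Apply $(-)^{+}$ to
this relation, and apply the naturality of $\eta$ to $\theta$. After
restriction to $T$ we find
$$a\eta_{F}\simeq\theta^{+}\circ(\eta_{\underline{F}})^{+},
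\qquad\qquad \eta_{aF}\simeq\theta^{+}\circ\eta_{H}.$$
By Lemma \ref{lplus}, $\eta_{H}$ is an equivalence. Let $d:aF\to aF$ be the
restriction of $\eta_{H}^{-1}\circ(\eta_{\underline{F}})^{+}$ to $T$. Then
$$a\eta_{F}\simeq\eta_{aF}\circ d\simeq a(d)\circ\eta_{aF},$$
the second equivalence being the naturality of $\eta$ again. So $\eta_{aF}$ has
both a right and a left inverse.
\end{pf}

\begin{cor}\label{ca}
The category $T^{\sim,\tau}$ is a left exact localization of $\hat{T}$, with
left adjoint $a$. A morphism $f$ is in $W$ if and only if $af$ is an
equivalence.
\end{cor}

\begin{pf}
By (C), $a$ is left adjoint to the inclusion of its essential image. Since $a$
inverts $W$, this image consists of stacks. Conversely, if $F$ is a stack then
$\eta_{F}$ is a local equivalence between stacks, hence an equivalence by the
Yoneda lemma in $\Ho(T^{\sim,\tau})$. Finally, if $a$ inverts $f:F\to G$, then
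$\eta_{G}\circ f\simeq af\circ\eta_{F}$ is in $W$, and so is $f$ by Lemma
\ref{lW}.
\end{pf}

\section{Comparison between topologies and localizations}

\subsection{Truncated objects}

We keep a fixed topology $\tau$ on $T$.

\begin{prop}\label{pt}
The Segal topos $T^{\sim,\tau}$ is $t$-complete.
\end{prop}

\begin{pf}
Let $u$ be a morphism of stacks such that $[u,Z]$ is bijective for all
truncated stacks $Z$. Let $P_{n}$ be the objectwise $n$-th Postnikov
truncation. By (\ref{ea}), $aP_{n}F$ is an $n$-truncated stack for every $F$,
and $[aP_{n}F,Z]\simeq[F,Z]$ for every $n$-truncated stack $Z$. By the Yoneda
lemma $aP_{n}u$ is an equivalence, so $P_{n}u\in W$ for all $n$. For $n>k$,
replacing $u$ by $P_{n}u$ does not change the $\pi_{0}$ of the source or of the
target of $\delta^{k}u$, since these only involve cells of dimension at most
$k$ and homotopies between them. Hence every $\delta^{k}u$ is a cover. Thus
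$u\in W$, and $u\simeq au$ is an equivalence.
\end{pf}

\begin{lem}\label{ltrunc}
Let $Z$ be a pre-stack with $n$-truncated values. If $\underline{Z}=\Map(-,Z)$
inverts all covering sieves $R\to h_{x}$, then it inverts $W$.
\end{lem}

\begin{pf}
By (A), $\underline{Z}$ inverts every monomorphism which is a cover. We show by
descending induction on $k$ that $\underline{Z}(f)$ is $k$-truncated for
\textit{all} $f\in W$. This holds for $k=n$, because $\underline{Z}$ has
$n$-truncated values, and the case $k=-2$ is the lemma. Assume it for some
$k\geq -1$, and let $f:F\to G$ be in $W$.

Suppose first that $f$ has a section $\sigma$. Then $\sigma\in W$ by Lemma
\ref{lW}, so $\underline{Z}(f)$ is a section of the $k$-truncated map
$\underline{Z}(\sigma)$. Its fibers are path spaces in the fibers of
$\underline{Z}(\sigma)$, so it is $(k-1)$-truncated.

In general, $\underline{Z}$ inverts $\im(f)\to G$. By (A), $F\to\im(f)$ is the
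colimit of its base changes to representables. These are base changes of $f$,
so they are in $W$, and they have sections by the definition of the image.
Hence $\underline{Z}(f)$ is a limit of $(k-1)$-truncated maps, and is
$(k-1)$-truncated.
\end{pf}

\subsection{Comparison}

\begin{thm}\emph{(To\"en--Vezzosi)}\label{main}
Let $T$ be a small Segal category. The map $\tau\mapsto T^{\sim,\tau}$ is a
bijection from the topologies on $T$ to the $t$-complete left exact
localizations of $\hat{T}$.
\end{thm}

\begin{pf}
The map is well defined by Corollary \ref{ca} and Proposition \ref{pt}. By
Lemma \ref{lW} and Corollary \ref{ca}, a sieve $R\to h_{x}$ is covering if and
only if it is inverted by the left adjoint of $T^{\sim,\tau}\subset\hat{T}$. So
the map is injective.

Now let $A\subset\hat{T}$ be a $t$-complete left exact localization, with left
adjoint $\ell$, and let $S$ be the class of morphisms inverted by $\ell$. Then
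$A$ consists of the $Z$ such that $\underline{Z}$ inverts $S$. The class $S$ is
stable under composition, colimits, base change and diagonals. Moreover $\ell$
preserves monomorphisms, and a monomorphism with a section is an equivalence.
Therefore:
\begin{itemize}
\item[$(*)$] if $F\to G$ is in $S$ and factors through a subobject
$R\subset G$, then $R\to G$ is in $S$.
\end{itemize}

Call a sieve $R\to h_{x}$ covering if it is in $S$. Maximal sieves are
covering, and covering sieves are stable under base change. Suppose that
$R\subset h_{x}$ is covering, and that $R'\subset h_{x}$ pulls back to a
covering sieve along every member of $R$. Then $R'\cap R\to R$ is in $S$ by
(A), so $R'\cap R\to h_{x}$ is in $S$, and $R'$ is covering by $(*)$. We have
thus defined a topology $\tau$. Let $W$ be its class of local equivalences. To
prove that $A=T^{\sim,\tau}$, it is enough to prove that $S=W$.

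If $f:F\to G$ is in $S$, then so is $\im(f)\to G$ by $(*)$, and so are the base
changes of the latter. Hence $f$ is a cover. As $S$ is stable under diagonals,
$S\subset W$.

Conversely, let $f\in W$, and let $Z$ be a truncated object of $A$. The functor
$\underline{Z}$ inverts the covering sieves, since they are in $S$. By Lemma
\ref{ltrunc}, $\Map(\ell f,Z)\simeq\Map(f,Z)$ is an equivalence. As $A$ is
$t$-complete, $\ell f$ is an equivalence. So $W\subset S$.
\end{pf}

\section{An application to homotopy types}

In this section we use two further categorical facts and two classical facts
of topology.

\begin{itemize}
\item[(D)] For $T$ and $T'$ small, restriction along the Yoneda embedding
identifies the colimit preserving functors $\hat{T}\to\widehat{T'}$ with all
functors $T\to\widehat{T'}$. They are exactly the functors having a right
adjoint (\cite[5.1.5.6, 5.5.2.9]{htt}).
\item[(E)] For a small space $C$, regarded as a Segal groupoid, the functor
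$K\mapsto\colim K$ is an equivalence $\hat{C}\simeq\Top/C$. The representable
objects correspond to the contractible spaces over $C$
(\cite[2.2.1.2, 3.3.4.6]{htt}).
\item[(F)] A $CW$ complex has a basis of contractible open sets
(\cite[Prop. A.4]{hat}).
\item[(G)] For any open cover of a topological space $U$, the map from the
homotopy colimit of its \v{C}ech nerve to $U$ is a weak equivalence
(\cite[Thm. 1.1]{di1}).
\end{itemize}

\subsection{Locally constant stacks}

Let $X$ be a small $CW$ complex and $O(X)$ its site of open sets. We write
$\Pi U\in\Top$ for the singular complex of a topological space $U$. By
(\ref{ea}), restriction to an open set commutes with $a$, so it preserves
stacks. A stack $F$ is \textit{locally constant} if $X$ is covered by open sets
$U$, called trivializing, for which $F|_{U}$ is the stack associated with a
constant pre-stack. These stacks form a full subcategory $\Loc(X)$ of
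$\widehat{O(X)}$. It is the category $\Loc(X)$ of \cite[\S 5.2]{tv}, under the
usual dictionary between simplicial presheaves and pre-stacks
(\cite{dk}, \cite[4.2.4.4]{htt}).

\begin{prop}\label{ploc}
The formula $\Gamma K(U):=\Map_{\Top/\Pi X}(\Pi U,K)$ defines an equivalence
$$\Gamma:\widehat{\Pi X}\simeq\Top/\Pi X\longrightarrow\Loc(X),$$
compatible with inverse images along continuous maps.
\end{prop}

\begin{pf}
As a functor to $\widehat{O(X)}$, $\Gamma$ is right adjoint to the colimit
preserving functor $\pi$ with $\pi(h_{U})=\Pi U$. A covering sieve
$R\subset h_{U}$ is the colimit of the \v{C}ech nerve of
$\coprod_{V\in R}h_{V}\to h_{U}$, so $\pi$ inverts $R\to h_{U}$ by (G). By
Lemma \ref{ltrunc}, $\Gamma K$ is a stack whenever $K\to\Pi X$ is
$n$-truncated. Any $K$ is the limit of its fiberwise Postnikov tower, so
$\Gamma K$ is always a stack. Equivalently, $\pi$ inverts $W$.

Let $j:B\subset O(X)$ be any basis consisting of contractible open sets, $j^{*}$
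the restriction of pre-stacks to $B$, and $j_{!}$ its left adjoint. A morphism
which is an equivalence on $B$ is a local equivalence, and this applies to the
counit $j_{!}j^{*}F\to F$. It follows first that $j^{*}$ is fully faithful on
stacks. Secondly, taking $F=*$ and applying $\pi$, we get
$\colim_{U\in B}\Pi U\simeq\Pi X$. By (E) there is a functor $q:B\to\Pi X$ with
$\Pi U\simeq h_{q(U)}$, and the preceding equivalence says that $q$ identifies
$\Pi X$ with the classifying space of $B$. Hence $j^{*}\Gamma\simeq q^{*}$ is
an equivalence onto the pre-stacks which invert all morphisms of $B$. So
$\Gamma$ is fully faithful and, whatever the choice of $B$, its essential image
consists of the stacks which invert all morphisms of $B$.

If $F$ is such a stack and $U\in B$, the morphism from the constant pre-stack
$F(U)$ to $F|_{U}$ is an equivalence on a basis. So $F$ is locally constant.
Conversely, the stack associated with a constant pre-stack $E$ on an open set
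$U$ is $V\mapsto\Map(\Pi V,E)$, since this is the stack
$\Gamma(E\times\Pi X)|_{U}$ and $E\to\Map(\Pi V,E)$ is an equivalence for
contractible $V$. A locally constant stack therefore inverts all morphisms of
the basis formed by the contractible open subsets of its trivializing open
sets. So it lies in the image of $\Gamma$.

Finally, for $f:X\to Y$ continuous and $K\in\Top/\Pi Y$, pulling back sections
gives a natural morphism of stacks
$f^{-1}\Gamma K\to\Gamma(K\times_{\Pi Y}\Pi X)$. On stalks at $p\in X$ it is
the identity of the fiber $K_{f(p)}$. Stalks commute with $\delta$ and
$\pi_{0}$ by (B), so it is a local equivalence, hence an equivalence.
\end{pf}

\subsection{Geometric morphisms}

For Segal topoi $A$ and $A'$, let $\Geom(A,A')$ be the full subcategory of
$\Fun(A',A)$ formed by the left exact functors which have a right adjoint.

\begin{lem}\label{lgeom}
For small Segal groupoids $C$ and $D$, the functor $f\mapsto f^{*}$ is an
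equivalence $\Fun(C^{op},D^{op})\simeq\Geom(\hat{C},\hat{D})$.
\end{lem}

\begin{pf}
Limits and colimits in $\hat{C}$ are objectwise, so by (D) the right hand side
is $\Fun(C^{op},\Geom(\Top,\hat{D}))$. We may thus assume that $C=*$. By (D),
colimit preserving functors $\Phi:\hat{D}\to\Top$ correspond to functors
$K:D\to\Top$, and evaluation at $y$ corresponds to $\Map_{D}(y,-)$. Our functor
is therefore fully faithful by the Yoneda lemma. If $\Phi$ is left exact, then
$\colim K\simeq\Phi(*)\simeq *$, so $K$ is of the form $\Map_{D}(y,-)$ by (E).
\end{pf}

\begin{thm}\emph{(To\"en--Vezzosi)}\label{gal}
Let $X$ and $Y$ be small $CW$ complexes.
\begin{enumerate}
\item $\Loc(X)$ is a $t$-complete Segal topos.
\item $\Geom(\Loc(X),\Loc(Y))$ is a Segal groupoid.
\item Its geometric realization is naturally equivalent to the space of maps
from $X$ to $Y$.
\item $\Loc$ is a fully faithful functor from $\Ho(\Top)$ to the homotopy
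category of Segal topoi and geometric morphisms.
\end{enumerate}
\end{thm}

\begin{pf}
By Proposition \ref{ploc}, $\Loc(X)$ is the category of stacks on $\Pi X$ for
the topology in which only maximal sieves cover. So $(1)$ follows from Theorem
\ref{main}. By Proposition \ref{ploc} and Lemma \ref{lgeom}, taking inverse
images identifies the space $\Map(\Pi X,\Pi Y)$ with
$\Geom(\Loc(X),\Loc(Y))$. This gives $(2)$ and $(3)$, and $(4)$ follows by
taking connected components.
\end{pf}

\end{document}
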